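\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pn}{{\mathbb{P}^n}}
\newcommand{\opn}{{\cal O}_{\mathbb{P}^n}}
\newcommand{\ox}{{\cal O}_{X}}
\newcommand{\rk}{{\rm rk}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{{\bf Remark}}
\newtheorem{example}{Example}
\newtheorem*{definition}{{\bf Definition}}

\begin{document}

\title{A short proof of the semistability\\ of instanton sheaves of low rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Jardim's semistability theorem states that an instanton sheaf on $\pn$ is
semistable if it is reflexive of rank at most $n+1$, or locally-free of rank
at most $2n-1$. We prove it directly from the cohomological definition, using
one extension and one induction on a short exact sequence. The proof is valid
in any characteristic, and it also covers torsion-free instanton sheaves of
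rank at most $n$, as Jardim conjectured.
\end{abstract}

\tableofcontents

\newpage
\baselineskip18pt


\section*{Introduction}

Mathematical instanton bundles form one of the best known families of vector
bundles on projective spaces; a general reference for the subject is
\cite{OSS}. In \cite{J}, Jardim placed them in the following larger class,
where the rank is arbitrary and singularities are allowed.

\begin{definition}
Let $n\ge2$. A torsion-free coherent sheaf $E$ on $\pn$ is an
{\em instanton sheaf} if $c_1(E)=0$ and the following groups vanish:
\begin{enumerate}
\item $H^0(E(-1))$ and $H^n(E(-n))$;
\item $H^1(E(-2))$ and $H^{n-1}(E(1-n))$, if $n\ge3$;
\item $H^p(E(k))$ for $2\le p\le n-2$ and every $k$, if $n\ge4$.
\end{enumerate}
\end{definition}

The main result of that paper, \cite[Theorem 15]{J}, says that an instanton
sheaf of rank $r$ is slope semistable if it is reflexive and $r\le n+1$, or
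locally-free and $r\le 2n-1$. The argument has two stages. First, the groups
$H^q(E\otimes\Omega^p_{\pn}(p-1))$ are analyzed, so that the Beilinson spectral
sequence presents $E$ as the cohomology of a linear monad. Then two long exact
sequences of exterior and symmetric powers, one for each half of the monad, are
used to check Hoppe's criterion \cite{Hop}. The only other proof known to us,
given by Jardim and Mir\'o-Roig \cite{JMR} for locally-free sheaves, follows the
same route.

Our purpose is to give a proof which needs neither the spectral sequence nor
the sequences of exterior powers. The idea is to examine the destabilizing
quotient rather than the destabilizing subsheaf. For this it is enough to know
a bundle that surjects onto $E$, and the kernel of the surjection, which
carries all the singularities of $E$, can be ignored. Such a bundle is provided
by a single extension. We then use its tensor powers, which can be built up one
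factor at a time.

Section \ref{s1} contains the two lemmas just described, and the theorem is
deduced in Section \ref{ss}. On the way we obtain the semistability of all
instanton sheaves of rank $r\le n$, conjectured in \cite[Example 3]{J}. The last
two sections are complements, on which the proof does not depend. In Section
\ref{mon} we recover the monad description \cite[Theorem 3]{J}, again with no
spectral sequence. In Section \ref{cyc} we prove the two statements about
varieties with cyclic Picard group which were proposed at the end of
\cite[Section 3]{JMR}.

The ingredients have well-known sources. Killing $H^1$ by an extension is
Horrocks' method \cite{Ho}, see also \cite{BH}. Detecting instability by a
determinant is the idea behind Hoppe's criterion; it was applied to the bundles
of Section \ref{s1}, by means of exterior powers, by Bohnhorst and Spindler
\cite{BS} and by Ancona and Ottaviani \cite{AO}. The use of $E^*$ in the
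locally-free case comes from \cite{J}. Lemma \ref{cover} can also be read off
from a result of Eisenbud and Schreyer \cite[Proposition 3.1]{ES2}, proved with
Tate resolutions, and the vanishing (\ref{van}) is a very special case of the
bounds for tensor products due to Arapura \cite[Proposition 1.11]{A} and to
Eisenbud and Schreyer \cite[Theorem 1.1]{ES2}. None of these results is assumed
here. For bounds of a different kind on the degrees of subsheaves, obtained from
Boij--S\"oderberg theory, see the recent work of Anghel and Chindea \cite{ACh}.

\paragraph{Notation.}
The ground field is algebraically closed, and its characteristic is arbitrary
except in Section \ref{cyc}. We always take $n\ge2$. All sheaves are coherent,
and $U$, $V$, $W$ denote vector spaces of finite dimension. If $Q$ is a
torsion-free sheaf of rank $q$ on $\pn$, then $Q$ is locally-free outside a
closed set of codimension at least 2, and its determinant $(\Lambda^qQ)^{**}$
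is the line bundle $\opn(c_1(Q))$, see \cite[Chapter II, \S1.1]{OSS}.


\section{Kernel bundles}\label{s1}

Besides Serre duality and the cohomology of line bundles on $\pn$, our only tool
is the basic lemma on Castelnuovo--Mumford regularity.

\begin{lemma}{\rm\cite[Lecture 14]{M}}\label{cm}
A sheaf $M$ on $\pn$ with $H^p(M(-p))=0$ for all $p\ge1$ is globally generated.
\end{lemma}

Of the vanishings in the definition of an instanton sheaf, we only use those
lying on two diagonals:
\begin{align}
H^p(E(-p))&=0 \quad\text{for } p\ge2~, \label{A}\\
H^p(E(-p-1))&=0 \quad\text{for } p\le n-2~. \label{B}
\end{align}

\begin{definition}
A {\em kernel bundle} is a sheaf $K$, necessarily locally-free, that fits into
an exact sequence
\begin{equation}\label{ker}
0\to K\to W\otimes\opn \stackrel{\beta}{\longrightarrow} U\otimes\opn(1)\to0~.
\end{equation}
\end{definition}

\begin{lemma}\label{cover}
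Every sheaf $E$ on $\pn$ satisfying {\rm(\ref{A})} is a quotient of a kernel
bundle.
\end{lemma}

\begin{proof}
Let $U=H^1(E(-1))$. The identity in
${\rm Hom}(U,U)={\rm Ext}^1(U\otimes\opn(1),E)$ defines an extension
\begin{equation}\label{univ}
0\to E\to M\to U\otimes\opn(1)\to0
\end{equation}
whose twist by $\opn(-1)$ has bijective connecting map $U\to H^1(E(-1))$. Since
$H^p(\opn(1-p))=0$ for $p\ge1$, we get $H^p(M(-p))=0$ for all $p\ge1$: for $p=1$
by the choice of the extension, and for $p\ge2$ by (\ref{A}).

Let $W=H^0(M)$. By Lemma \ref{cm}, the evaluation map $W\otimes\opn\to M$ is
surjective, and hence so is the composition
$\beta:W\otimes\opn\to M\to U\otimes\opn(1)$. Its kernel is the preimage of
$E\subset M$, and therefore maps onto $E$.
\end{proof}

\begin{lemma}\label{rank}
If $Q$ is a torsion-free quotient of a kernel bundle $K$ on $\pn$ and
$c_1(Q)<0$, then $\rk(Q)\ge n$.
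\end{lemma}

\begin{proof}
Write $T_q=(K^*)^{\otimes q}$. We show by induction on $q\ge0$ that
\begin{equation}\label{van}
H^p(T_q(k))=0 \quad\text{whenever } k<0 \text{ and } p+q<n~.
\end{equation}
This holds for $T_0=\opn$. For $q\ge1$, the dual of (\ref{ker}) tensored with
$T_{q-1}(k)$ gives the exact sequence
$$ W^*\otimes H^p(T_{q-1}(k))\to H^p(T_q(k))\to
U^*\otimes H^{p+1}(T_{q-1}(k-1))~, $$
and both ends vanish by the inductive hypothesis.

Now take $q=\rk(Q)$. The composition
$$ K^{\otimes q}\to\Lambda^qQ\to(\Lambda^qQ)^{**}=\opn(c_1(Q))
\hookrightarrow\opn(-1) $$
is surjective at the generic point, so it is a nonzero section of $T_q(-1)$.
By (\ref{van}) with $p=0$, this requires $q\ge n$.
\end{proof}


\section{Semistability of instanton sheaves}\label{ss}

For a torsion-free sheaf with $c_1=0$, being {\em semistable} means that it has
no subsheaf with $c_1>0$. Items (ii) and (iii) below make up
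\cite[Theorem 15]{J}, while item (i) is the conjecture of \cite[Example 3]{J}.

\begin{theorem}\label{main}
An instanton sheaf $E$ of rank $r$ on $\pn$ is semistable in each of the
following cases:
\begin{enumerate}
\item[(i)] $r\le n$;
\item[(ii)] $E$ is reflexive and $r\le n+1$;
\item[(iii)] $E$ is locally-free and $r\le 2n-1$.
\end{enumerate}
\end{theorem}

All three bounds are sharp by \cite[Examples 1--3]{J}, which rely on
Fl\o ystad's existence theorem for monads \cite{F}. The following explicit
variant of those examples shows what the proof has to detect.

\begin{example}\label{sharp}\rm
For $1\le s\le n$, define $F_s$ by the sequence
$$ 0\to\opn(-1)\xrightarrow{(x_0,\dots,x_s)}\opn^{\oplus s+1}\to F_s\to0~, $$
where the $x_i$ are homogeneous coordinates. This sequence and the Euler
sequence show that $E_s=F_s\oplus\Omega^1_{\pn}(1)$ is an instanton sheaf of
rank $n+s$. It is not semistable, because $c_1(F_s)=1$. By the Koszul complex,
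$F_1$ is a twisted ideal sheaf and $F_2$ is the kernel of a map
$\opn(1)^{\oplus3}\to\opn(2)$, hence reflexive; finally, $F_n=T_{\pn}(-1)$ is
locally-free.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $F\subset E$ has $c_1(F)>0$. Saturating $F$ does not decrease
$c_1(F)$, so we may assume that $Q=E/F$ is torsion-free. As
$c_1(Q)=-c_1(F)<0$, Lemmas \ref{cover} and \ref{rank} give $\rk(Q)\ge n$, that
is,
$$ r\ge n+\rk(F)~. $$
Since $\rk(F)\ge1$, this proves (i).

If $E$ is reflexive, then $\rk(F)\ge2$. Otherwise $F^{**}=\opn(c_1(F))$ would
inject into $E^{**}=E$, contradicting $H^0(E(-1))=0$. This proves (ii).

If $E$ is locally-free, then $H^p(E^*(-p))$ is dual to $H^{n-p}(E(p-n-1))$, so
(\ref{B}) says that $E^*$ satisfies (\ref{A}). The map $E^*\to F^*$ is
surjective wherever $Q$ is locally-free, hence outside a set of codimension at
least 2. Its image is thus a torsion-free quotient of $E^*$ with rank $\rk(F)$
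and first Chern class $-c_1(F)<0$. The same two lemmas give $\rk(F)\ge n$, which
proves (iii).
\end{proof}

\begin{remark}\rm
Passing to the quotient also removes a difficulty in the reflexive case. The
argument of \cite{J} (we refer to the arXiv version) rests on the vanishing of
$H^0(\Lambda^qE(-1))$ for $1\le q\le n-1$ and every reflexive instanton sheaf
$E$. However, a destabilizing subsheaf of rank $q$ only provides a section of
$(\Lambda^qE)^{**}(-1)$, and for the double dual this vanishing can fail: if
$n\ge3$, the sheaf $E_2$ of Example \ref{sharp} has
$\opn(1)\subset(\Lambda^2E_2)^{**}$. In Lemma \ref{rank}, cohomology is only
computed for locally-free sheaves, so the question does not arise.
\end{remark}


\section{Monads}\label{mon}

Lemma \ref{cover} constructs the right half of a linear monad. Although the left
half was not needed above, two more applications of Lemma \ref{cm} produce it.
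This gives \cite[Theorem 3]{J}. That torsion-freeness is superfluous, and that
finitely many vanishings suffice, was noticed by Antonelli and Casnati
\cite{AC}, who use Beilinson's theorem.

\begin{theorem}\label{monad}
A sheaf $E$ on $\pn$ satisfying {\rm(\ref{A})} and {\rm(\ref{B})} is isomorphic
to $\ker\beta/{\rm Im}\,\alpha$ for a complex
$$ 0\to V\otimes\opn(-1)\stackrel{\alpha}{\longrightarrow}W\otimes\opn
\stackrel{\beta}{\longrightarrow}U\otimes\opn(1)\to0 $$
with $\alpha$ injective and $\beta$ surjective, where
$$ V\simeq H^1(E\otimes\Omega^2_{\pn}(1))~,\quad
W\simeq H^1(E\otimes\Omega^1_{\pn})~,\quad U=H^1(E(-1))~. $$
\end{theorem}

\begin{proof}
Keep the notation of the proof of Lemma \ref{cover}, and let $K=\ker\beta$. We
have
$$ H^p(M(-p))=0 ~~(p\ge1)~,\qquad H^p(M(-p-1))=0 ~~(p\le n-2)~. $$
The first vanishing was shown there. The second follows from (\ref{B}) and
(\ref{univ}), using for $p=0$ that the connecting map is injective. Define $G$ by
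$$ 0\to G(-1)\to W\otimes\opn\to M\to0~. $$
The evaluation map is bijective on global sections, so
$H^0(G(-1))=H^1(G(-1))=0$. Moreover, for $p\ge1$ the groups $H^p(G(-p))$ and
$H^p(G(-p-1))$ are quotients of $H^{p-1}(M(1-p))$ and $H^{p-1}(M(-p))$,
respectively. Therefore
$$ H^p(G(-p))=0 ~~(p\ge1)~,\qquad H^p(G(-p-1))=0 ~~(p\le n-1)~. $$

These conditions force $G$ to be trivial (compare
\cite[Proposition 2.1]{ES1}). Indeed, with $V=H^0(G)$, Lemma \ref{cm} gives an
exact sequence
$$ 0\to R\to V\otimes\opn\to G\to0 $$
in which $H^0(R)=0$. For $1\le p\le n$, the group $H^p(R(-p))$ is a quotient of
$H^{p-1}(G(-p))=0$. So $R$ is globally generated, and thus $R=0$. Since $G(-1)$
is also the kernel of $K\to E$, we obtain
\begin{equation}\label{left}
0\to V\otimes\opn(-1)\stackrel{\alpha}{\longrightarrow}K\to E\to0~,
\end{equation}
and this is the required complex.

It remains to identify $V$ and $W$. By Bott's formula
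\cite[Chapter I, \S1.1]{OSS}, which follows from the Euler sequence in any
characteristic, the bundles $\Omega^1_{\pn}(\pm1)$, $\Omega^2_{\pn}(1)$ and
$\Omega^2_{\pn}(2)$ have no cohomology, and $H^j(\Omega^j_{\pn})$ is
one-dimensional. Tensoring (\ref{ker}) and (\ref{left}) with $\Omega^1_{\pn}$
gives
$$ H^1(E\otimes\Omega^1_{\pn})\simeq H^1(K\otimes\Omega^1_{\pn})\simeq
W\otimes H^1(\Omega^1_{\pn})~. $$
Tensoring them with $\Omega^2_{\pn}(1)$ shows that $K\otimes\Omega^2_{\pn}(1)$
has no cohomology, and then that
$H^1(E\otimes\Omega^2_{\pn}(1))\simeq V\otimes H^2(\Omega^2_{\pn})$.
\end{proof}


\section{Instanton sheaves on cyclic varieties}\label{cyc}

Assume now that the characteristic is zero. Let $X$ be a smooth projective
variety of dimension $n\ge2$ with ${\rm Pic}(X)=\Z$, let $\ox(1)$ be the ample
generator, and fix $l\ge1$. In \cite{JMR}, an instanton sheaf on $X$ is a
torsion-free sheaf with $c_1=0$ which is the cohomology of a monad
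$$ 0\to V\otimes\ox(-l)\stackrel{\alpha}{\longrightarrow}W\otimes\ox
\stackrel{\beta}{\longrightarrow}U\otimes\ox(l)\to0~. $$
The analogue of Theorem \ref{main}(iii) is proved there, and the analogues of (i)
and (ii) are left as conjectures.

\begin{theorem}
All three parts of Theorem \ref{main} hold for instanton sheaves on $X$.
\end{theorem}

\begin{proof}
Define kernel bundles on $X$ by (\ref{ker}), with $\ox$ and $\ox(l)$ in place of
$\opn$ and $\opn(1)$. Kodaira's vanishing theorem gives $H^p(\ox(k))=0$ for $k<0$
and $p<n$. This is the case $q=0$ of (\ref{van}), so the proof of Lemma
\ref{rank} applies on $X$ once $k-1$ is replaced by $k-l$.

Apart from that lemma, the proof of Theorem \ref{main} uses three properties of
$E$. First, $E$ is a quotient of a kernel bundle; here we take $K=\ker\beta$.
Second, $H^0(E(-1))=0$; this holds because $H^0(K(-1))=0$ and
$H^1(\ox(-l-1))=0$. Third, if $E$ is locally-free, then $E^*$ is also a quotient
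of a kernel bundle. In this case $\alpha$ is injective on every fibre, so
$\alpha^*$ is surjective and $E^*=\ker\alpha^*/{\rm Im}\,\beta^*$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AO}
V. Ancona, G. Ottaviani,
Stability of special instanton bundles on $\mathbb{P}^{2n+1}$.
Trans. Amer. Math. Soc. {\bf 341} (1994), 677--693.

\bibitem{ACh}
C. Anghel, F. Chindea,
Boij--S\"oderberg and Harder--Narasimhan polygons of vector bundles on
projective space. Preprint arXiv:2611.15790.

\bibitem{AC}
V. Antonelli, G. Casnati,
Instanton sheaves on projective schemes. arXiv:2205.04767.

\bibitem{A}
D. Arapura,
Partial regularity and amplitude. arXiv:math/0401364.

\bibitem{BH}
W. Barth, K. Hulek,
Monads and moduli of vector bundles.
Manuscripta Math. {\bf 25} (1978), 323--347.

\bibitem{BS}
G. Bohnhorst, H. Spindler,
The stability of certain vector bundles on $\pn$.
In: Complex algebraic varieties, Lecture Notes in Math. {\bf 1507},
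Springer (1992), 39--50.

\bibitem{ES1}
D. Eisenbud, F.-O. Schreyer,
Resultants and Chow forms via exterior syzygies (with an appendix by J. Weyman).
J. Amer. Math. Soc. {\bf 16} (2003), 537--579.

\bibitem{ES2}
D. Eisenbud, F.-O. Schreyer,
The banks of the cohomology river. arXiv:1109.4591.

\bibitem{F}
G. Fl\o ystad,
Monads on projective spaces.
Comm. Algebra {\bf 28} (2000), 5503--5516.

\bibitem{Hop}
H. J. Hoppe,
Generischer Spaltungstyp und zweite Chernklasse stabiler Vektorraumb\"undel vom
Rang 4 auf $\mathbb{P}_4$.
Math. Z. {\bf 187} (1984), 345--360.

\bibitem{Ho}
G. Horrocks,
Vector bundles on the punctured spectrum of a local ring.
Proc. London Math. Soc. {\bf 14} (1964), 689--713.

\bibitem{J}
M. Jardim,
Instanton sheaves on complex projective spaces.
Collect. Math. {\bf 57} (2006), 69--91; arXiv:math/0412142.

\bibitem{JMR}
M. Jardim, R. M. Mir\'o-Roig,
On the semistability of instanton sheaves over certain projective varieties.
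Comm. Algebra {\bf 36} (2008), 288--298; arXiv:math/0603246.

\bibitem{M}
D. Mumford,
Lectures on curves on an algebraic surface.
Ann. of Math. Studies {\bf 59}, Princeton University Press (1966).

\bibitem{OSS}
C. Okonek, M. Schneider, H. Spindler,
Vector bundles on complex projective spaces.
Progress in Math. {\bf 3}, Birkh\"auser (1980).

\end{thebibliography}

\end{document}
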